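\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[A short proof of rigidity with Jordan blocks]{A short proof of rigidity for Anosov automorphisms with Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeWitt showed that the Jordan periodic data decides whether an Anosov diffeomorphism of $\T^4$ is $C^{1+}$ conjugate to an automorphism with a Jordan block. We give a short proof of this theorem. A trace computation at one fixed point shows that the data is defined, and one application of exponential mixing gives the entire derivative of the conjugacy.
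\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an Anosov diffeomorphism of $\T^d$, with expanding bundle $E^u$ and contracting bundle $E^s$, and let $L$ be the automorphism in its homotopy class. Franks \cite{Fr} and Manning \cite{Ma} proved that $L$ is hyperbolic and that $h\circ F=L\circ h$ for some homeomorphism $h$. We call any such $h$ a \emph{conjugacy}. If $h$ is a $C^1$ diffeomorphism, then the matrices $D_qF^n$ and $L^n$ are conjugate whenever $F^nq=q$. When these matrices are always conjugate, $F$ and $L$ are said to have the \emph{same periodic data}. The rigidity problem asks whether this forces $h$ to be $C^{1+}$, that is, to have a H\"older continuous derivative.

The answer is yes on $\T^2$ by work of de la Llave, Marco and Moriy\'on; see \cite{dlL92}. In higher dimensions, Gogolev, Kalinin and Sadovskaya \cite{GKS} and DeWitt and Gogolev \cite{DG} treated large classes of irreducible automorphisms, and a recent preprint of Wang \cite{Wa} treats all irreducible ones. For automorphisms with Jordan blocks, such as
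\[
L=\begin{bmatrix} L_0&\Id\\ 0&L_0\end{bmatrix},\qquad L_0\in\SL(2,\Z)\text{ hyperbolic},
\]
de la Llave \cite{dlL02} showed that the answer is no. DeWitt \cite{DeW} found the missing invariant on $\T^4$. The purpose of this paper is to give a simpler proof of his theorem.

We first recall the invariant. A hyperbolic matrix $L\in\SL(4,\Z)$ with a Jordan block has two real eigenvalues $\lambda$ and $\mu=\pm\lambda^{-1}$, where $|\lambda|>1$, and each has a block of size two (Appendix \ref{app}). A \emph{$U_\lambda$-framing} of $E^u$ is a continuous frame $[e_1,e_2]$ in which $D_xF|_{E^u}$ has the matrix
\begin{equation}\label{eq:framing}
\begin{bmatrix}\lambda&a(x)\\0&\lambda\end{bmatrix}.
\end{equation}
The sums of $a$ over periodic orbits, taken up to a common nonzero factor, form the unstable \emph{Jordan periodic data}. A $U_\mu$-framing of $E^s$ gives the stable data in the same way, and the two together are the \emph{full} Jordan periodic data.

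The proof divides into two propositions. The first provides the framings.

\begin{prop}\label{prop:framings}
Let $L\in\SL(4,\Z)$ be hyperbolic with a Jordan block. Let $F$ be a $C^2$ Anosov diffeomorphism that is homotopic to $L$ and has the same periodic data. Then $E^u$ has a H\"older $U_\lambda$-framing and $E^s$ has a H\"older $U_\mu$-framing. In particular, both bundles are trivial.
\end{prop}

The second passes from the derivative cocycle to the conjugacy. Its proof does not depend on the dimension.

\begin{prop}\label{prop:smooth}
Let $L\in\GL(d,\Z)$ be a hyperbolic matrix whose eigenvalues have only two distinct moduli. Let $F$ be a $C^2$ Anosov diffeomorphism of $\T^d$, and let $h$ be a homeomorphism with $h\circ F=L\circ h$. Suppose that a H\"older map $C\colon\T^d\to\GL(d,\R)$ satisfies
\begin{equation}\label{eq:C}
D_xF=C(Fx)\,L\,C(x)^{-1}\quad\text{for all }x.
\end{equation}
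Then $h$ is a $C^{1+}$ diffeomorphism, and $D_xh=B\,C(x)^{-1}$ for a constant matrix $B$.
\end{prop}

With the Liv\v sic theorem, these give the main result of \cite{DeW}. It is stated there for $F$ of class $C^{2+}$; we need only $C^2$.

\begin{thm}[DeWitt]\label{thm:main}
Let $L\in\SL(4,\Z)$ be hyperbolic with a Jordan block. Let $F$ be a $C^2$ Anosov diffeomorphism of $\T^4$ that is homotopic to $L$ and has the same periodic data. Then the full Jordan periodic data of $F$ and of $L$ is well defined, and the following are equivalent:
\begin{enumerate}
\item $F$ and $L$ have the same full Jordan periodic data;
\item every conjugacy between $F$ and $L$ is a $C^{1+}$ diffeomorphism;
\item some conjugacy between $F$ and $L$ is a $C^1$ diffeomorphism.
\end{enumerate}
\end{thm}

The proof in \cite{DeW} obtains an invariant line field from the continuous amenable reduction of \cite{KS13} and integrates it to a foliation. It then gains regularity one direction at a time, using an entropy criterion, normal forms, two smoothing constructions, measurable cocycle rigidity and Journ\'e's lemma. Kalinin and Sadovskaya \cite[Thm.~1.9]{KS26} recently proved that a continuous conjugacy between the cocycles $DF$ and $L$ implies $C^{1+}$ conjugacy for every weakly irreducible $L$. Their theorem contains the statement of Proposition \ref{prop:smooth} and can replace the second half of \cite{DeW}. Its proof establishes smoothness along invariant foliations and involves the differentiability of stable holonomies. None of these tools is needed here. Our proof of Proposition \ref{prop:smooth} takes about a page and uses no foliation. Besides textbook hyperbolic dynamics, the only result we quote is Kalinin's estimate on the growth of cocycles.

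Both halves of the argument build on earlier ideas. Fisher, Kalinin and Spatzier \cite{FKS} used exponential mixing to control distributional derivatives of the Franks--Manning conjugacy for higher rank actions. Kalinin, Sadovskaya and Wang \cite{KSW} adapted this to a single diffeomorphism, in order to improve a $C^1$ conjugacy to a $C^\infty$ one. Closest to Section \ref{sec:smooth} is the work of Wang \cite{Wa} on irreducible, hence diagonalizable, automorphisms. She studies the same distributional limit as we do, and identifies it with a transfer map along a conformal subbundle before extending the regularity by induction over a flag. Our observation is that once \eqref{eq:C} holds, Jordan blocks cost only a polynomial factor. Mixing absorbs this factor, so the whole limit can be computed at once. The use of homoclinic loops in Section \ref{sec:framings} goes back to Parry \cite{Pa} and Schmidt \cite{Sc}; see also \cite{Sa15,KS26,Wa}. Butler and Park \cite{BP} extend an invariant line from the homoclinic points as we do. For the general theory of two-dimensional cocycles with one exponent, see \cite{Sa13,KS13}.

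\subsection{Outline of proof}
\begin{enumerate}
\item We rescale $DF$ so that its return maps are unipotent. Comparing traces with nearby periodic orbits shows that every homoclinic loop at a fixed point preserves a vector and an area element.
\item We transport these two objects to the homoclinic points and extend them to the torus. This gives the framings.
\item If the Jordan periodic data agrees with that of $L$, then the Liv\v sic theorem turns the framings into a solution of \eqref{eq:C}.
\item We write the unstable component of $h$ as a uniform limit of smooth maps, and compute the weak limit of their derivatives by mixing. Reversing time gives the stable component.
\end{enumerate}

\section{Preliminaries}

Throughout, $F$ is a $C^2$ Anosov diffeomorphism of $\T^d$, and tangent spaces are identified with $\R^d$. Since $F$ is topologically conjugate to a hyperbolic automorphism, it is topologically mixing and its periodic points are dense. It also has a fixed point $p$ whose set of homoclinic points $\Gamma=W^s(p)\cap W^u(p)$ is dense.

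We write $d_s$ and $d_u$ for the distances along stable and unstable leaves, and $K$ for constants that may change from line to line. Fix $\theta<1$ such that, for $n\ge0$, the maps $F^n$ and $F^{-n}$ contract $d_s$ and $d_u$, respectively, by a factor $K\theta^n$. The projection $\Pi_x$ onto $E^u_x$ along $E^s_x$ is $\beta$-H\"older in $x$ for some $\beta\in(0,1]$ \cite[\S19.1]{KH}. We also use the following two facts from \cite[\S6.4]{KH}.
\begin{itemize}
\item \emph{Local product structure.} If $z$ and $w$ are close, then there is a point $y\in W^s(z)\cap W^u(w)$ with $d_s(z,y)+d_u(y,w)\le Kd(z,w)$.
\item \emph{Closing lemma.} If $d(x,F^nx)$ is small, then there is a point $q=F^nq$ with $d(F^jq,F^jx)\le Kd(x,F^nx)$ for $0\le j<n$.
\end{itemize}

For a map $A\colon\T^d\to\GL(m,\R)$ and $n\ge 1$, we set $A^n_x=A(F^{n-1}x)\cdots A(x)$, $A^0_x=\Id$ and $A^{-n}_x=(A^n_{F^{-n}x})^{-1}$. Each of the next three theorems will be applied once.

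\begin{thm}[Liv\v sic; see {\cite[Thm.~19.2.1]{KH}}]\label{thm:livsic}
A H\"older function on $\T^d$ whose sum over every periodic orbit vanishes has the form $\psi\circ F-\psi$ with $\psi$ H\"older.
\end{thm}

\begin{thm}[Kalinin {\cite[Thm.~1.3]{Ka}}]\label{thm:kalinin}
Let $A\colon\T^d\to\GL(m,\R)$ be H\"older, and suppose that all eigenvalues of $A^n_q$ have modulus one whenever $F^nq=q$. Then for each $\epsilon>0$ there is $K$ such that $\|A^n_x\|\le Ke^{\epsilon|n|}$ for all $x\in\T^d$ and $n\in\Z$.
\end{thm}

\begin{thm}[Exponential mixing; {\cite[1.26, 4.1, 4.13]{Bo}}]\label{thm:mixing}
Suppose that $F$ preserves an absolutely continuous probability measure $\nu$. For any H\"older functions $f$ and $g$ there is $\tau<1$ such that
\[
\int (f\circ F^n)\,g\,d\nu=\int f\,d\nu\int g\,d\nu+O(\tau^n)\quad\text{as }n\to+\infty.
\]
\end{thm}

\section{Jordan periodic data}

In this section and the next, $F$ and $L$ are as in Theorem \ref{thm:main}. The definition and lemma below are stated for $E^u$. They apply equally to $E^s$, with $\mu$ in place of $\lambda$.

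\begin{defn}
Take a $U_\lambda$-framing of $E^u$, with $a$ as in \eqref{eq:framing}. To a periodic point $q$ of period $n$ assign the number $\sum_{j=0}^{n-1}a(F^jq)$. The unstable \emph{Jordan periodic data} of $F$ is this function of $q$, considered up to multiplication by a nonzero constant.
\end{defn}

A Jordan basis for $L$ gives a constant framing with $a\equiv1$, so the data of $L$ is represented by the period. Every conjugacy preserves periods. Thus $F$ has the \emph{same} unstable data as $L$ exactly when there is $\kappa\neq0$ such that the sum of $a$ over each orbit of period $n$ is $\kappa n$.

The following elementary lemma is a special case of \cite[Prop.~5.1]{Sa13}; we include the computation.

\begin{lem}\label{lem:data}
The unstable Jordan periodic data does not depend on the framing. If $E^u$ has a H\"older $U_\lambda$-framing and the data is the same as that of $L$, then $E^u$ has a H\"older $U_\lambda$-framing with $a\equiv1$.
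\end{lem}

\begin{proof}
Let $[e_1,e_2]$ and $[e_1',e_2']$ be framings, with functions $a$ and $a'$. At a periodic point the return map on $E^u$ has only one eigenline. So $e_1$ and $e_1'$ are parallel at periodic points, and hence everywhere. Write $e_1'=be_1$ and $e_2'=ce_2+\psi e_1$, where $b,c,\psi$ are continuous. Applying $DF$ and comparing coefficients gives $b\circ F=b$, $c\circ F=c$ and
\begin{equation}\label{eq:change}
b\,a'=c\,a+\lambda(\psi-\psi\circ F).
\end{equation}
By transitivity $b$ and $c$ are nonzero constants, so the periodic sums of $a$ and $a'$ are proportional. The same argument applies to $L$ itself.

Now suppose that $[e_1,e_2]$ is H\"older and that its periodic sums are $\kappa n$. Theorem \ref{thm:livsic} gives a H\"older function $\psi$ with $a-\kappa=\lambda(\psi\circ F-\psi)$. By the computation \eqref{eq:change}, the frame $[\kappa e_1,\,e_2+\psi e_1]$ is a $U_\lambda$-framing with $a'\equiv1$.
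\end{proof}

\section{Construction of the framings}\label{sec:framings}

Define a $\beta$-H\"older map $A\colon\T^4\to\GL(4,\R)$ by
\[
A(x)=D_xF\circ\bigl(\lambda^{-1}\Pi_x+\mu^{-1}(\Id-\Pi_x)\bigr).
\]
Thus $A^n_x$ equals $\lambda^{-n}D_xF^n$ on $E^u_x$ and $\mu^{-n}D_xF^n$ on $E^s_x$. By the assumption on periodic data, $A^n_q$ is unipotent whenever $F^nq=q$. Choose $\epsilon>0$ so small that $\eta=e^{2\epsilon}\theta^\beta<1$. By Theorem \ref{thm:kalinin},
\begin{equation}\label{eq:growth}
\|A^n_x\|\le Ke^{\epsilon|n|}\quad\text{for all }x\in\T^4,\ n\in\Z.
\end{equation}
This bound yields the usual cocycle holonomies.

\begin{lem}\label{lem:holonomy}
The limits
\[
H^s_{x,y}=\lim_{n\to+\infty}(A^n_y)^{-1}A^n_x,\qquad H^u_{x,y}=\lim_{n\to-\infty}(A^n_y)^{-1}A^n_x
\]
exist for $y\in W^s(x)$ and $y\in W^u(x)$, respectively. For $*\in\{s,u\}$ they satisfy:
\begin{enumerate}
\item[(a)] $\|H^*_{x,y}-\Id\|\le Kd_*(x,y)^\beta$;
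\item[(b)] $H^*_{y,z}H^*_{x,y}=H^*_{x,z}$ and $A^n_yH^*_{x,y}=H^*_{F^nx,F^ny}A^n_x$;
\item[(c)] $H^*_{x,y}\Pi_x=\Pi_yH^*_{x,y}$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may take $*=s$. The difference of consecutive terms is
\[
(A^{n+1}_y)^{-1}\bigl(A(F^nx)-A(F^ny)\bigr)A^n_x,
\]
which by \eqref{eq:growth} has norm at most $K\eta^nd_s(x,y)^\beta$. This gives convergence and (a), and (b) follows from the definition. The difference of the two sides of (c) is the limit of $(A^n_y)^{-1}(\Pi_{F^nx}-\Pi_{F^ny})A^n_x$, which is $O(\eta^n)$ by the same estimate.
\end{proof}

Let $P=A(p)$, where $p$ is our fixed point. The restriction of $P$ to $E^u_p$ is unipotent and is not the identity. So $E^u_p$ has a basis $v_1,v_2$ with $Pv_1=v_1$ and $Pv_2=v_1+v_2$.

\begin{lem}\label{lem:loop}
For each $z\in\Gamma$, the matrix $R=H^s_{z,p}H^u_{p,z}$ fixes $v_1$ and $v_1\wedge v_2$.
\end{lem}

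\begin{proof}
Put $x_n=F^{-n}z$. The distances $d_u(p,x_n)$ and $d_s(F^nz,p)$ are $O(\theta^n)$, where the implied constants may depend on $z$. By Lemma \ref{lem:holonomy} and \eqref{eq:growth},
\[
P^nRP^n=H^s_{F^nz,p}\,A^{2n}_{x_n}\,H^u_{p,x_n}=A^{2n}_{x_n}+O(\eta^n).
\]
For large $n$, the closing lemma gives $q_n=F^{2n}q_n$ with $d(F^jq_n,F^jx_n)=O(\theta^n)$ for $0\le j<2n$. Replace the $2n$ factors of $A^{2n}_{x_n}$ by those of $A^{2n}_{q_n}$ one at a time. By \eqref{eq:growth}, each replacement changes the product by $O(\eta^n)$. Hence
\[
P^nRP^n=A^{2n}_{q_n}+O(n\eta^n).
\]
The left side has norm $O(n^2)$, and $A^{2n}_{q_n}$ is unipotent. Therefore the characteristic polynomial of $P^nRP^n$ converges to $(t-1)^4$. So all eigenvalues of the conjugate matrix $P^{2n}R$ tend to $1$.

By Lemma \ref{lem:holonomy}(c), $R$ preserves $E^u_p$. Let $(r_{ij})$ be its matrix in the basis $v_1,v_2$. Taking the trace and the determinant of $P^{2n}R$ on $E^u_p$, we find
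\[
r_{11}+r_{22}+2n\,r_{21}\longrightarrow2,\qquad r_{11}r_{22}-r_{12}r_{21}=1.
\]
Thus $r_{21}=0$, $r_{11}+r_{22}=2$ and $r_{11}r_{22}=1$, which forces $r_{11}=r_{22}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:framings}]
By Lemma \ref{lem:loop}, for $z\in\Gamma$ we may define
\begin{align*}
e_1(z)&=H^s_{p,z}v_1=H^u_{p,z}v_1\in E^u_z,\\
\omega(z)&=H^s_{p,z}(v_1\wedge v_2)=H^u_{p,z}(v_1\wedge v_2)\in\Lambda^2E^u_z.
\end{align*}
Since $P$ fixes $v_1$ and $v_1\wedge v_2$, Lemma \ref{lem:holonomy}(b) gives
\begin{equation}\label{eq:invariant}
A(z)e_1(z)=e_1(Fz),\qquad A(z)\omega(z)=\omega(Fz).
\end{equation}

Let $z,w\in\Gamma$ be close, and take $y\in W^s(z)\cap W^u(w)$ from the local product structure. Then $y\in\Gamma$, and $e_1(w)=H^u_{y,w}H^s_{z,y}e_1(z)$. By Lemma \ref{lem:holonomy}(a),
\begin{equation}\label{eq:holder}
|e_1(w)-e_1(z)|\le Kd(z,w)^\beta\,|e_1(z)|.
\end{equation}
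In particular, there is $\delta>0$ such that $|e_1|$ changes by a factor of at most $2$ between points of $\Gamma$ at distance less than $\delta$. As $\Gamma$ is dense, each of its points can be reached from $p$ in a uniformly bounded number of such steps. So $|e_1|$ is bounded away from $0$ and $\infty$. By \eqref{eq:holder}, $e_1$ extends to a nowhere vanishing H\"older section of $E^u$ over $\T^4$. The same argument extends $\omega$ to a nowhere vanishing H\"older section of $\Lambda^2E^u$, and \eqref{eq:invariant} persists by continuity.

Let $e_2(x)$ be the unique vector in $E^u_x$ that is orthogonal to $e_1(x)$ and satisfies $e_1(x)\wedge e_2(x)=\omega(x)$. Then $[e_1,e_2]$ is a H\"older frame. By \eqref{eq:invariant},
\[
e_1(Fx)\wedge\bigl(A(x)e_2(x)-e_2(Fx)\bigr)=0,
\]
so $A(x)e_2(x)-e_2(Fx)$ is a multiple of $e_1(Fx)$. Since $DF=\lambda A$ on $E^u$, this frame is a $U_\lambda$-framing. Starting from a Jordan basis of $E^s_p$ instead gives a $U_\mu$-framing of $E^s$.
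\end{proof}

\section{Differentiability of the conjugacy}\label{sec:smooth}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Lift $h$ to $\R^d$ and write $h(x)=Mx+u(x)$, where $M\in\GL(d,\Z)$ and $u$ is continuous and $\Z^d$-periodic. Choose the lift $h^{-1}\circ L\circ h$ of $F$, so that $h\circ F=L\circ h$ holds on $\R^d$. Let $\pi$ be the projection onto the unstable subspace of $L$ along the stable subspace, and set
\[
h_n=L^{-n}\pi M\circ F^n.
\]
Since $\pi h=L^{-n}\pi h\circ F^n$, the difference $\pi h-h_n$ equals $L^{-n}\pi u\circ F^n$. This is periodic and tends to zero uniformly. Hence $Dh_n\to D(\pi h)$ as distributions on $\T^d$. By \eqref{eq:C},
\begin{equation}\label{eq:Dhn}
D_xh_n=L^{-n}\pi M\;C(F^nx)\;L^n\,C(x)^{-1}.
\end{equation}
All unstable eigenvalues of $L$ have the same modulus, so
\begin{equation}\label{eq:poly}
\|L^{-n}\pi\|\,\|L^n\|=O(n^{2d}).
\end{equation}

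Taking determinants in \eqref{eq:C} shows that $F$ preserves the probability measure $\nu$ proportional to $|\det C(x)|^{-1}dx$. Its density is positive and H\"older. So for H\"older functions $f$ and $g$, Theorem \ref{thm:mixing} gives
\begin{equation}\label{eq:mix}
\int(f\circ F^n)\,g\,dx=\int f\,d\nu\int g\,dx+O(\tau^n)
\end{equation}
for some $\tau<1$. Fix $\varphi\in C^\infty(\T^d)$. By \eqref{eq:Dhn}, each entry of $\int\varphi\,Dh_n\,dx$ is a linear combination of the finitely many integrals \eqref{eq:mix} in which $f$ is an entry of $C$ and $g$ is an entry of $\varphi C^{-1}$. By \eqref{eq:poly}, the coefficients are $O(n^{2d})$. Therefore
\begin{equation}\label{eq:key}
\int\varphi\,Dh_n\,dx=B_n\int\varphi\,C^{-1}dx+O(n^{2d}\tau^n),
\end{equation}
where the matrix $B_n=L^{-n}\pi M\bigl(\int C\,d\nu\bigr)L^n$ does not depend on $\varphi$.

The left side of \eqref{eq:key} converges for every $\varphi$, and the error tends to zero. If $\varphi$ is a nonnegative bump function with small enough support, then $\int\varphi\,C^{-1}dx$ is invertible. It follows that $B_n$ converges to some matrix $B^u$. Letting $n\to\infty$ in \eqref{eq:key} for arbitrary $\varphi$, we obtain
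\[
D(\pi h)=B^uC^{-1}\quad\text{as distributions.}
\]

The hypotheses also hold for $F^{-1}$ and $L^{-1}$, with the same $h$ and $C$. So $D((\Id-\pi)h)=B^sC^{-1}$ for some matrix $B^s$, and $Dh=BC^{-1}$ with $B=B^u+B^s$. A continuous map whose distributional derivative is H\"older is $C^{1+}$. Finally, integrating over the torus gives $M=B\int C^{-1}dx$, so $B$ is invertible. Thus the homeomorphism $h$ has an invertible derivative everywhere, and both $h$ and $h^{-1}$ are $C^{1+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The full Jordan periodic data is well defined by Proposition \ref{prop:framings} and Lemma \ref{lem:data}.

Assume (1). By the same two results, $E^u$ and $E^s$ have H\"older framings with $a\equiv1$. Let $C(x)$ be the linear map that sends a fixed Jordan basis of $L$ to the corresponding four frame vectors at $x$. Then $C$ is H\"older and satisfies \eqref{eq:C}. The eigenvalues of $L$ have moduli $|\lambda|$ and $|\lambda|^{-1}$, so Proposition \ref{prop:smooth} gives (2).

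Since a conjugacy exists, (2) implies (3). If $h$ is a conjugacy as in (3), then $(D_xh)^{-1}$ carries a Jordan basis of $L$ to framings of $E^u$ and $E^s$ with $a\equiv1$. This gives (1).
\end{proof}

\begin{rem}
The assumption on the moduli in Proposition \ref{prop:smooth} is used only in \eqref{eq:poly} and in its counterpart for $L^{-1}$. It cannot simply be dropped: in de la Llave's examples \cite{dlL92} with two unstable moduli, \eqref{eq:C} has a H\"older solution although $h$ is not $C^1$; see \cite[\S1.3]{KS26}.
\end{rem}

\appendix

\section{Integer matrices with Jordan blocks}\label{app}

We verify the description of $L$ given in the introduction.

\begin{lem}
If $L\in\SL(4,\Z)$ is hyperbolic and not diagonalizable over $\mathbb C$, then its Jordan form consists of two blocks of size two, with real eigenvalues $\lambda$ and $\mu=\pm\lambda^{-1}$, where $|\lambda|>1$.
\end{lem}

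\begin{proof}
The minimal polynomial of $L$ has a repeated root, so it is divisible by $f^2$ for some monic irreducible $f\in\Z[t]$. Then $f^2$ divides the characteristic polynomial, and so $f(0)=\pm1$ and $\deg f\le2$. As $\pm1$ are not eigenvalues, $f$ is quadratic, and $f^2$ is both the minimal and the characteristic polynomial. The two roots of $f$ have product $\pm1$ and do not lie on the unit circle, so they are real and have different moduli. Each is a double root of the minimal polynomial, and therefore has a block of size two.
\end{proof}

\end{document}
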